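\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bit}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\psR}{\mathrm{psR}}
\newcommand{\ow}{\mathrm{R}^{\text{1-way}}}
\newcommand{\GapHD}{\mathrm{GapHD}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sublinear Pseudodeterministic Communication for\\
One-Way and Permutation-Invariant Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
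A protocol for a promise problem is pseudodeterministic if it has a canonical
answer on every input, including those that violate the promise. We show that
when a problem is easy with randomness, canonical answers can often be had far
more cheaply than by exchanging the inputs. For every $\eps>0$, each partial
function on $n$-bit inputs with one-way randomized communication complexity $k$
has a pseudodeterministic protocol of cost $k^{O(1)}n^{1/\sqrt2+\eps}$. For
permutation-invariant functions, the same bound holds with $k$ the two-way
randomized complexity. In particular, {\sc Gap-Hamming-Distance} with a constant
relative gap has pseudodeterministic complexity $O(n^{0.708})$. This refutes the
conjecture of G\"o\"os et al.\ [STOC 2026] that it is $\Omega(n)$. Our protocols
use a hardness-versus-randomness argument, in which a misleading sample reveals a
proof of the exact answer. The extension to permutation-invariant functions uses
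the search through jumps of Ghazi, Kamath and Sudan [SODA 2016].
\end{abstract}

\tableofcontents

\section{Introduction}

Many efficient communication protocols rely on a promise. The standard example
is {\sc Gap-Hamming-Distance} ($\GapHD$). Alice holds $x\in\bit^n$, Bob holds
$y\in\bit^n$, and they must tell Hamming distance at most $n/3$ from distance at
least $2n/3$. Comparing a few random coordinates suffices. At distance $n/2$,
however, this protocol answers with a coin toss. A \emph{pseudodeterministic}
protocol \cite{GG11} must give some fixed answer with probability at least $2/3$
on every input. In other words, it computes a total function that extends the
given partial one. We write $\psR(f)$ for the least cost of such a protocol for
$f$, and $\R(f)$ and $\ow(f)$ for the usual two-way and one-way randomized
complexities.

Work on the price of this requirement has concentrated on lower bounds.
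Goldwasser et al.\ \cite{GGMW20} proved such bounds for one-way protocols. For
the query analogue of $\GapHD$, pseudodeterministic decision trees need
$\Omega(n)$ queries (see \cite{GHRSSY26}), and Gavinsky \cite{Gav25} showed that
parity decision trees need $\Omega(\sqrt n)$. Blondal et al.\ \cite{BHHLT25}
proved that $\psR(\GapHD)=\Omega(\log\log n)$. G\"o\"os, Harms, Riazanov,
Sofronova, Sokolov and Yuan \cite{GHRSSY26} gave a partial function with
$\ow(f)=O(\log n)$ and $\psR(f)=\Omega(\sqrt n)$, and Watson \cite{Wat26}
obtained an exponential separation even from zero-error protocols. G\"o\"os et
al.\ conjectured that the gap can be as large as possible, namely that
$\psR(\GapHD)=\Omega(n)$. We are not aware of an $o(n)$ upper bound for $\GapHD$
in the literature.

In this work we disprove the conjecture, by means of an upper bound that applies
to a wide class of problems.

\subsection{Completing one-way protocols}

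Our first result needs no structure beyond a cheap one-way protocol.

\begin{theorem}\label{thm:oneway}
For every $\eps>0$ there is a constant $C$ such that every
$f:\bit^n\times\bit^n\to\{0,1,?\}$ with $\ow(f)\le k$, where $k\ge1$, satisfies
\[
\psR(f)\le C\,k^{C}\,n^{1/\sqrt2+\eps}.
\]
\end{theorem}

Since $\ow(\GapHD)=O(1)$, we get $\psR(\GapHD)=O(n^{0.708})$. More generally,
$\ow(f)\le 2^{O(\R(f))}$ for every $f$, because Alice can send her entire
strategy. So every problem with $\R(f)=o(\log n)$ has
$\psR(f)\le n^{1/\sqrt2+o(1)}$, and no problem at all exhibits a
constant-versus-linear separation.

By the lower bound of \cite{GHRSSY26}, the exponent in
Theorem~\ref{thm:oneway} cannot be reduced below $1/2$. We do not determine its
best value. The protocols we construct use many rounds, and we make no claim
about their running time.

\subsection{Permutation-invariant functions}

A partial function is \emph{permutation-invariant} if applying the same
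permutation to the coordinates of $x$ and $y$ never changes its value. Ghazi,
Kamath and Sudan \cite{GKS16} showed that the randomized complexity of such a
function is governed by its \emph{jumps}, the intervals of Hamming distance
across which its value changes. A completion that is itself
permutation-invariant has to close each gap with a sharp jump, and for $\GapHD$
their lower bound then forces $\Omega(n)$ communication. Our second result shows
that giving up the symmetry saves a polynomial factor, for every function in the
class whose randomized complexity is small.

\begin{theorem}\label{thm:pi}
For every $\eps>0$ there is a constant $C$ such that every permutation-invariant
$f:\bit^n\times\bit^n\to\{0,1,?\}$ satisfies
\[
\psR(f)\le C\,(1+\R(f))^{C}\,n^{1/\sqrt2+\eps}.
\]
\end{theorem}

The same argument computes a canonical $(1+\alpha)$-approximation of the Hamming
distance with $(1/\alpha)^{O(1)}n^{1/\sqrt2+\eps}$ bits
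(Corollary~\ref{cor:approx}).

\subsection{Overview of Proofs}

Our construction resembles the protocol of \cite{GKS16} in the following respect. The cost of resolving a
threshold depends on the gap around it, and a search through many sorted
thresholds has to resolve only a few of them. There the thresholds belong to the
function. Here we insert about $T$ thresholds of our own into the gap of the
promise and arrange them in a tree. Think of $\GapHD$, and let $\lambda$ be the
relative distance. Each threshold is compared with a sample of coordinates, and
the completion is a recursive majority of the comparisons. Only a few thresholds
lie close to $\lambda$, so we hope to pay in full for those alone.

The difficulty is that a completion cannot use the coins of the protocol. Its
samples are determined by the input, and on some inputs they are misleading. We
therefore derive the samples from an object that is worth learning: the
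polynomial $P$ that Merlin would send in the Aaronson--Wigderson protocol for
inner product \cite{AW09}. This polynomial determines $\lambda$ exactly. It has
about $T$ coefficients, and evaluating it at one point costs about $n/T$ bits.
We feed $P$ to the generator of Shaltiel and Umans \cite{SU05}, which builds on
\cite{TZS06}. If the resulting samples are representative, the players can
confirm this with a few evaluations of $P$, and then they know the outcome of
every distant threshold. If the samples are not representative, the players use
that fact to reconstruct $P$, again with few evaluations. The principle that a
failing generator speeds up the computation from which it was built is due, in
this form, to Chen and Tell \cite{CT21}. Chen et al.\ \cite{CLORS23} applied it
to the pseudodeterministic construction of primes. Wang and Wu \cite{WW26} also
turn {\sc Gap-Hamming-Distance} into a total function with the help of a proof,
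but they add the proof to the input, which a completion may not do.

After a reconstruction, the players may have to carry out all $T$ comparisons
exactly, and the finest ones use about $T^2$ coordinates each. This would give
cost $n/T+T^3$, that is, $n^{3/4}$. To do better we protect each individual
comparison in the same way, so that it becomes cheap whenever $\lambda$ is far
from its threshold. The protection uses smaller comparisons, which are protected
in turn. Each round changes the exponent from $\beta$ to
$(1+2\beta)/(2+2\beta)$, which gives the sequence $1,\frac34,\frac57,\ldots$
with limit $1/\sqrt2$.

Theorem~\ref{thm:pi} follows by applying Theorem~\ref{thm:oneway} to every jump
of $f$ and running the binary search of \cite{GKS16} on the resulting total
functions.

\subsection{Roadmap of this paper}

Section~\ref{sec:prelim} fixes notation and recalls three standard facts.
Section~\ref{sec:main} proves Theorem~\ref{thm:oneway}, and Section~\ref{sec:pi}
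proves Theorem~\ref{thm:pi}. Section~\ref{sec:concl} lists questions that remain
open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Definitions}

We write $|x|$ for Hamming weight and $\Delta(x,y)$ for Hamming distance. For a
statement $E$, the bit $[E]$ is $1$ if $E$ holds and $0$ otherwise. For binary
strings, $\langle\rho,a\rangle$ is the inner product modulo $2$. Ties in a
majority vote are resolved as $0$.

\begin{defn}[Completion]
A \emph{completion} of $f:\bit^n\times\bit^n\to\{0,1,?\}$ is a function
$F:\bit^n\times\bit^n\to\bit$ that agrees with $f$ wherever $f\ne\,?$.
\end{defn}

\subsection{Communication Complexity}

Protocols have public coins, and their cost is the worst-case number of bits
sent. $\R(f)$ is the least cost of a protocol that errs with probability at most
$1/3$ on each input where $f$ is defined. In $\ow(f)$, Alice sends a single
message and Bob produces the output.

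\begin{defn}[Pseudodeterministic complexity]
$\psR(f)$ is the minimum of $\R(F)$ over all completions $F$ of $f$.
\end{defn}

When we say that a subroutine computes a value, we mean that both players learn
it, except with probability $n^{-\omega(1)}$. Our protocols make polynomially
many such calls, so we can analyze them as if no call failed. A protocol that
exceeds its stated cost because of a failure is simply stopped.

\subsection{Some Useful Facts}

\begin{fact}[Bellare and Rompel \cite{BR94}]\label{fact:br}
Let $t\ge4$ be even, and let $X$ be a sum of $t$-wise independent
$[0,1]$-valued random variables, with $\E X=\mu$. Then for every $a>0$,
\[
\Pr[|X-\mu|\ge a]\le 8\bigl((t\mu+t^2)/a^2\bigr)^{t/2}.
\]
\end{fact}

\begin{fact}[Schwartz--Zippel]\label{fact:sz}
Two distinct polynomials of total degree at most $d$ agree on at most a $d/p$
fraction of $\F_p^m$.
\end{fact}

\begin{fact}[Kushilevitz, Ostrovsky and Rabani \cite{KOR00}]\label{fact:kor}
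For integers $0\le d_0<d_1$, the cases $\Delta(x,y)\le d_0$ and
$\Delta(x,y)\ge d_1$ can be distinguished by a one-way protocol of cost
$O\bigl((d_1/(d_1-d_0))^2\bigr)$.
\end{fact}

\section{Completions of Sublinear Cost}\label{sec:main}

In this section we prove Theorem~\ref{thm:oneway}.

\subsection{Overview of proof}

We first restate the problem as one of estimating a mean. Following Newman
\cite{New91}, draw $N=O(n)$ independent settings of the coins of a one-way
protocol for $f$. By Hoeffding's inequality and a union bound over the inputs,
we can fix them so that, on every input where $f$ is defined, at least $3/5$ of
them give the right answer. Under the $i$-th setting, Alice sends
$a_i(x)\in\bit^k$ and Bob outputs $z_i=g_i(y,a_i(x))$. Put
\[
\lambda=\lambda(x,y)=\frac1N\sum_{i=1}^N z_i .
\]
It suffices to construct a total function of small cost that equals $0$ when
$\lambda\le2/5$ and equals $1$ when $\lambda\ge3/5$.

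The construction has three components. An \emph{encoding} turns a sum of the
$z_i$ into a polynomial (Lemma~\ref{lem:enc}). A \emph{test} compares $\lambda$
with a threshold (Lemma~\ref{lem:tests}). A \emph{sentinel} is a majority of
tests selected by a polynomial, and it can be wrong only by revealing that
polynomial (Lemma~\ref{lem:sent}). Section~\ref{sec:proof} states the three
lemmas and derives the theorem. Sections~\ref{sec:enc}--\ref{sec:tests} prove
the lemmas.

\paragraph{Parameters.}
Define
\[
\beta_0=1,\qquad \beta_{i+1}=\frac{1+2\beta_i}{2+2\beta_i}.
\]
The map $\beta\mapsto(1+2\beta)/(2+2\beta)$ is increasing, its only positive
fixed point is $1/\sqrt2$, and $\beta_1<\beta_0$. Hence $\beta_i$ decreases to
$1/\sqrt2$. Fix $r$ with $\beta_{r+1}\le1/\sqrt2+\eps/3$, and put
$\zeta=\min\{1/10,\ \eps/(9r+15)\}$. Let
\[
h=\lceil n^\zeta\rceil,\quad m_0=\lceil1/\zeta\rceil,\quad
M=\lceil\log_2(512n)\rceil,\quad d=m_0(k+1)h,\quad p_0=2^{20}M^6d .
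\]
We assume that $n$ is large, and fix a set $\cQ$ of $2\lceil2/\zeta\rceil+1$
primes in $[p_0,2p_0]$.

Constants in $O(\cdot)$ may depend on $\eps$, and $\Ot(\cdot)$ hides a factor
$(k\log n)^{O(1)}$. Thus $p^m=\Ot(h^m)$ for $p\in\cQ$ and $m=O(1)$. We may also
assume that $k\le n^\kappa$ for a constant $\kappa=\kappa(\eps)>0$ as small as
we wish, since otherwise the theorem is trivial with $C\ge1/\kappa$.

\subsection{Proof of Theorem~\ref{thm:oneway}}\label{sec:proof}

The first lemma is a variant of the arithmetization in \cite{AW09}.

\begin{lem}[Encoding]\label{lem:enc}
Let $I$ be a publicly known list of $W<n^2$ indices from $\{1,\dots,N\}$, and
let $1\le m\le m_0$. For each $p\in\cQ$ there is a polynomial
$P_p\in\F_p[t_1,\dots,t_m]$ of total degree at most $d$, determined by $I$ and
$(x,y)$, such that:
\begin{enumerate}
\item[(i)] the players can evaluate $P_p$ at any given point of $\F_p^m$ with
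$\Ot(1+W/h^m)$ bits;
\item[(ii)] Bob can determine $P_p$ from $y$ and the messages $a_i(x)$,
$i\in I$;
\item[(iii)] the polynomials $P_p$ for any majority of the primes in $\cQ$
determine $\sum_{i\in I}z_i$.
\end{enumerate}
\end{lem}

Next we define tests. A test is random, but each of its outcomes is a total
function of the input, and that function must be computed exactly even where it
is wrong.

\begin{defn}[Test]\label{def:test}
Let $\theta\in\mathbb{R}$ and $0<\delta\le1$. A \emph{$(\theta,\delta)$-test of
cost $B$} is a distribution over functions $\tau:\bit^n\times\bit^n\to\bit$ with
the following properties.
\begin{enumerate}
\item[(T1)] On every input with $|\lambda-\theta|\ge\delta$, we have
$\Pr_\tau\bigl[\tau(x,y)\ne[\lambda>\theta]\bigr]=O(1/n)$.
\item[(T2)] Every $\tau$ in the support can be computed on all inputs with
$B/\delta$ bits. For each $u\in[\delta,1]$, it can be computed with $B/u$ bits
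under the promise $\lambda\ge\theta+u$, and likewise under the promise
$\lambda\le\theta-u$.
\end{enumerate}
\end{defn}

\begin{lem}[Cheap tests]\label{lem:tests}
For $0\le i\le r$, every $\theta$ and every $\delta\in[n^{-1/2},1]$, there is a
$(\theta,\delta)$-test of cost $\Ot(h^{3i}\delta^{-2\beta_i})$.
\end{lem}

A \emph{table} for a $(\theta,\delta)$-test is a family
$(\tau_w)_{w\in\bit^M}$ of functions from its support. The table is
\emph{sound} if, on every input with $|\lambda-\theta|\ge\delta$, at most $1/8$
of its entries differ from $[\lambda>\theta]$. For large $n$, the probability in
(T1) is at most $1/16$. So by Hoeffding's inequality, a table with independent
entries fails to be sound with probability at most
\begin{equation}\label{eq:sound}
4^n\exp(-2\cdot2^M/256)\le4^ne^{-4n}<1/2 .
\end{equation}

For a prime $p$, identify the elements of $\F_p$ with distinct strings in
$\bit^\nu$, where $\nu=\lceil\log_2p\rceil$. For $m\ge1$, fix an invertible
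linear map $A$ of $\F_p^m$ that permutes the nonzero vectors in a single cycle.
Multiplication by a generator of $\F_{p^m}^*$ is such a map.

\begin{defn}[Sentinel]
Given $P:\F_p^m\to\F_p$, define for $t\in\F_p^m$ and $\rho\in\bit^\nu$ the
string
\[
w(t,\rho)=\bigl(\langle\rho,P(t)\rangle,\ \langle\rho,P(At)\rangle,\ \dots,\
\langle\rho,P(A^{M-1}t)\rangle\bigr)\in\bit^M .
\]
The \emph{sentinel} of $P$ and a table $(\tau_w)$ is the majority of the bits
$\tau_{w(t,\rho)}(x,y)$ over all pairs $(t,\rho)$.
\end{defn}

Players who know $P$ can compute the sentinel by evaluating at most $2p^{m+1}$
table entries. The next lemma covers the case where they do not know $P$.

\begin{lem}[Confirm or reconstruct]\label{lem:sent}
Let $p\in\cQ$ and $1\le m\le m_0$. Let $P\in\F_p[t_1,\dots,t_m]$ have total
degree at most $d$, where $P$ may depend on the input. Let $Z$ be the sentinel
of $P$ and a sound table for a $(\theta,\delta)$-test. Suppose that
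$|\lambda-\theta|\ge\delta$ and that the players know $b=[\lambda>\theta]$. Then
with $\Ot(p)$ evaluations of $P$ and $\Ot(p^{m+2})$ evaluations of table
entries, they either learn $P$ or conclude correctly that $Z=b$.
\end{lem}

We now prove the theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:oneway}]
Write $\beta=\beta_r$, and let $m\ge1$ be the least integer with
$h^m\ge N^{1/(2+2\beta)}$. Then $m\le m_0$ and $h^m\le hN^{1/(2+2\beta)}$. Let
$P_p$, for $p\in\cQ$, be the polynomials of Lemma~\ref{lem:enc} for the list
$(1,\dots,N)$.

\medskip\noindent\textbf{The completion.}
For each $p\in\cQ$ we build a complete $p$-ary tree of depth $m$. Its nodes at
depth $j$ are the tuples $v\in\F_p^j$. Let $P_v$ be the polynomial in $m-j$
variables obtained from $P_p$ by setting the first $j$ variables to $v$. Put
$\omega_j=p^{-j}/50$, and give each node a \emph{center}. The root has center
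$1/2$, and the child $(v,a)$ of a node $v$ at depth $j$ has center
\[
c_{(v,a)}=c_v+\Bigl(a-\frac{p-1}2\Bigr)\omega_{j+1},\qquad a\in\{0,\dots,p-1\}.
\]
The centers at depth $j$ form an arithmetic progression with step $\omega_j$,
and $|c_{(v,a)}-c_v|<\omega_j/2$.

For a node $v$ at depth $j<m$, fix sound tables for the
$(c_v-2\omega_j,\ \omega_j/2)$-test and the $(c_v+2\omega_j,\ \omega_j/2)$-test
given by Lemma~\ref{lem:tests} with $i=r$. The lemma applies because
$p^m=\Ot(hn^{1/3})$, so that $\omega_m/2\ge n^{-1/2}$ when $\kappa$ is small.
Let $Z_v^-$ and $Z_v^+$ be the sentinels of $P_v$ and these two tables. Define
the \emph{value} of a leaf to be $V_v=0$, and the value of any other node to be
\[
V_v=\begin{cases}
Z_v^- & \text{if } Z_v^-=Z_v^+,\\
\text{the majority of the values of its children} & \text{otherwise.}
\end{cases}
\]
Let $V$ be the majority of the values of the $|\cQ|$ roots, and set
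\[
F(x,y)=\begin{cases}
0 & \text{if }\lambda\le2/5,\\
1 & \text{if }\lambda\ge3/5,\\
V & \text{otherwise.}
\end{cases}
\]
The tables are fixed once and for all, so $F$ is a total function of $(x,y)$. It
is a completion of $f$.

\medskip\noindent\textbf{Evaluating a tree.}
The players first sample $\Ot(h^{2m})$ of the bits $z_i$ and obtain
$\hl\in[0,1]$ with $|\hl-\lambda|\le\omega_m/2$ for every $p\in\cQ$. Consider a
threshold $\theta$ used at depth $j$. If $|\hl-\theta|\ge\omega_j$, then
$\lambda$ is on the same side of $\theta$ as $\hl$, and
\begin{equation}\label{eq:dist}
|\lambda-\theta|\ge|\hl-\theta|/2\ge\omega_j/2 .
\end{equation}
So Lemma~\ref{lem:sent} applies to the sentinel with this threshold.

Call a node $v$ at depth $j$ \emph{far} if $|\hl-c_v|\ge3\omega_j$, and put
$b_v=[\hl>c_v]$. We describe a recursive procedure with the following guarantee:
\begin{quote}
it returns $V_v$, and if $v$ is far and $V_v\ne b_v$, it also returns $P_v$.
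\end{quote}
At a leaf, $P_v$ is a single value of $P_p$, and the players compute it. At any
other node, as soon as the players learn $P_v$, they \emph{finish by force}.
This means that they compute every sentinel in the subtree of $v$ by evaluating
its table entries, and return $V_v$ and $P_v$. Until that happens, they proceed
as follows.

\smallskip\noindent\textbf{Case 1.} [$|\hl-c_v|\ge3\omega_j$]:
Both thresholds of $v$ are at distance at least $\omega_j$ from $\hl$. The
players apply Lemma~\ref{lem:sent} to both sentinels. Unless they learn $P_v$,
they conclude that $Z_v^-=Z_v^+=b_v$, and hence that $V_v=b_v$.

\smallskip\noindent\textbf{Case 2.} [$|\hl-c_v|<\omega_j$]:
Again they apply Lemma~\ref{lem:sent} to both sentinels. Unless they learn
$P_v$, they conclude that $Z_v^-=1$ and $Z_v^+=0$. They then call the procedure
on all children of $v$ and take the majority.

\smallskip\noindent\textbf{Case 3.} [$\omega_j\le|\hl-c_v|<3\omega_j$]:
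One threshold may now be too close to $\lambda$. The players apply
Lemma~\ref{lem:sent} only to the sentinel whose threshold is on the opposite
side of $c_v$ from $\hl$. Unless they learn $P_v$, this sentinel equals $b_v$.
They then call the procedure on all children. Every child $v'$ has $b_{v'}=b_v$
and is far, since $|\hl-c_{v'}|\ge\omega_j/2\ge3\omega_{j+1}$.

If the majority of the children's values is $b_v$, then $V_v=b_v$ whatever the
other sentinel is. Otherwise more than $p/2$ children have the value $1-b_v$,
and each of them has returned its polynomial. Since $P_v$ has degree at most
$d<p/2$ in its first variable, these restrictions determine $P_v$ by
interpolation, and the players finish by force.

\smallskip
In all cases the guarantee holds, by induction on the height of $v$.

\medskip\noindent\textbf{Computing $F$.}
The players run the procedure on every root and obtain $V$. If
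$|\hl-1/2|<3/50$, then $2/5<\lambda<3/5$, and so $F=V$. Otherwise all roots are
far, and $b=[\hl>1/2]$ equals $[\lambda>1/2]$. If $V=b$, then $F=b$. If
$V\ne b$, then a majority of the roots have returned their polynomials. By
Lemma~\ref{lem:enc}(iii) the players know $\lambda$ exactly, and so they know
$F$.

\medskip\noindent\textbf{Cost.}
There are $O(1)$ trees, so we bound the cost for one. At most six nodes at each
depth are not far, and only those make recursive calls. Thus the procedure
visits $O(p)$ nodes. It evaluates $P_p$ at $\Ot(p)$ points for each of them. By
Lemma~\ref{lem:enc}(i), these evaluations cost
\[
\Ot\bigl(p^2(1+N/h^m)\bigr)=\Ot\bigl(h^2N^{\beta_{r+1}}\bigr)
\]
bits in total.

A table at depth $j$ is used in at most one application of
Lemma~\ref{lem:sent}, and in at most $m$ forced finishes. So its entries are
evaluated $\Ot(p^{m-j+2})$ times. All tests in the tree have cost at most
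$B=\Ot(h^{3r}h^{2\beta m})$. By (T2) and \eqref{eq:dist}, one evaluation at
threshold $\theta$ takes at most $2B/\max\{|\hl-\theta|,\omega_j\}$ bits. The
thresholds at depth $j$ form two arithmetic progressions with step $\omega_j$,
so
\[
\sum_{\theta\text{ at depth }j}\frac1{\max\{|\hl-\theta|,\omega_j\}}
=O\Bigl(\frac{\log n}{\omega_j}\Bigr)=\Ot(p^j).
\]
Summing over the depths, all table evaluations together cost
\[
\Ot(p^{m+2}B)=\Ot\bigl(h^{3r+2}(h^m)^{1+2\beta}\bigr)
=\Ot\bigl(h^{3r+5}N^{\beta_{r+1}}\bigr).
\]
This also dominates the cost of finding $\hl$, because $1+2\beta\ge2$. By the
choice of $r$ and $\zeta$, the total is $\Ot(n^{1/\sqrt2+2\eps/3})$, which is at
most $Ck^Cn^{1/\sqrt2+\eps}$.
\end{proof}

\subsection{Encoding sums by polynomials}\label{sec:enc}

\begin{proof}[Proof of Lemma~\ref{lem:enc}]
Let $H=\{0,\dots,h-1\}\subseteq\F_p$. Arrange the list in
$L=\lceil W/h^m\rceil$ rows, each indexed by $H^m$. Fill unused positions with
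dummy entries, for which Alice's message is $0^k$ and Bob's output is always
$0$. Write $i(l,t)$ for the entry in row $l$ and position $t$.

For each row $l$, Alice forms the vector $\tilde a_l(t)$ of $k$ polynomials, of
degree less than $h$ in each variable, that equals $a_{i(l,t)}(x)$ for
$t\in H^m$. Bob forms the polynomial $\tilde g_l(t,a)$, of degree less than $h$
in each $t_j$ and multilinear in $a=(a_1,\dots,a_k)$, that equals
$g_{i(l,t)}(y,a)$ on $H^m\times\bit^k$. Define
\[
P_p(t)=\sum_{l=1}^L\tilde g_l\bigl(t,\tilde a_l(t)\bigr).
\]
Its degree in each variable is at most $(k+1)(h-1)$, so its total degree is at
most $d$.

To evaluate $P_p$ at $t$, Alice sends the $kL$ field elements $\tilde a_l(t)$
and Bob returns the sum. This gives (i), and (ii) is immediate from the
definition. Finally,
\[
\sum_{t\in H^m}P_p(t)\equiv\sum_{i\in I}z_i\pmod p .
\]
The product of any majority of the primes exceeds $h^{2/\zeta}\ge n^2>W$, so
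(iii) follows from the Chinese remainder theorem.
\end{proof}

\subsection{Reconstruction from a misleading sentinel}\label{sec:sent}

The reconstruction below, including the use of two interleaved curves, is that
of Shaltiel and Umans \cite{SU05}. We give a full proof because we need to count
the two kinds of evaluations separately.

\begin{proof}[Proof of Lemma~\ref{lem:sent}]
Let $\chi(w)=[\tau_w(x,y)\ne b]$. The players can compute $\chi(w)$ by
evaluating one table entry. By sampling $\Ot(1)$ pairs $(t,\rho)$, they estimate
$\E_{t,\rho}\,\chi(w(t,\rho))$ to within $1/8$. If the estimate is below $3/8$,
then the mean is below $1/2$ and $Z=b$. Otherwise
\[
\E_{t,\rho}\,\chi(w(t,\rho))\ge\frac14,\qquad\text{while}\qquad
\E_{w\in\bit^M}\,\chi(w)\le\frac18
\]
by soundness. We show how to learn $P$ in this case.

\medskip\noindent\textbf{Step 1: predicting the next value.}
Choose $j\in\{1,\dots,M\}$ and $\sigma\in\bit^M$ uniformly. For
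$s\in\bit^{j-1}$, let
\[
\psi(s)=\tfrac12\bigl(\chi(s,0,\sigma_{>j})-\chi(s,1,\sigma_{>j})\bigr),
\qquad\text{and let}\qquad
\mathrm{adv}=\E_{t,\rho}\bigl[(-1)^{w_j}\psi(w_{<j})\bigr],
\]
where $w=w(t,\rho)$. For fixed $j$, the mean of $\mathrm{adv}$ over $\sigma$
equals $\E\,\chi(w_{\le j},\sigma_{>j})-\E\,\chi(w_{<j},\sigma_{\ge j})$. These
differences telescope, so $\E_{j,\sigma}\,\mathrm{adv}\ge1/(8M)$. Since
$|\psi|\le1/2$, we have $\mathrm{adv}\ge1/(16M)$ with probability at least
$1/(8M)$. Call $(j,\sigma)$ \emph{useful} if this happens, and assume for now
that it does.

For $a_1,\dots,a_{j-1}\in\F_p$, define the list
\[
\Lambda(a_1,\dots,a_{j-1})=\Bigl\{a\in\F_p:\
\E_\rho\bigl[(-1)^{\langle\rho,a\rangle}
\psi(\langle\rho,a_1\rangle,\dots,\langle\rho,a_{j-1}\rangle)\bigr]
\ge\frac1{32M}\Bigr\}.
\]
Computing a list takes at most $4p$ table evaluations. By Parseval's identity,
each list has at most $\ell=256M^2$ elements. Now $\mathrm{adv}$ is the average
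over $t$ of the displayed expectation, taken with $a_i=P(A^{i-1}t)$ and
$a=P(A^{j-1}t)$. That expectation never exceeds $1/2$, and $A$ is a bijection.
Hence the set
\[
G=\bigl\{t\in\F_p^m:\ P(t)\in\Lambda\bigl(P(A^{-(j-1)}t),\dots,P(A^{-1}t)\bigr)\bigr\}
\]
has density at least $\gamma=1/(16M)$.

\medskip\noindent\textbf{Step 2: decoding along a curve.}
Put $e=M^2$ and $D=2ed$. Our choice of $p_0$ gives $D\le\gamma^2p/(8\ell)$. A
\emph{curve} is a map $\Gamma:\F_p\to\F_p^m$ whose coordinates are polynomials
of degree less than $2e$. For $\xi\in\F_p$, let
\[
\Lambda_\xi=\Lambda\bigl(P(A^{-(j-1)}\Gamma(\xi)),\dots,P(A^{-1}\Gamma(\xi))\bigr).
\]
A \emph{candidate} for $\Gamma$ is a univariate polynomial $Q$ of degree at most
$D$ such that $Q(\xi)\in\Lambda_\xi$ for at least $q=\lceil\gamma p/2\rceil$
values of $\xi$.

There are at most $4\ell/\gamma$ candidates. Indeed, suppose there are $K$, and
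choose $q$ agreeing pairs $(\xi,Q(\xi))$ for each. These $K$ sets lie in a
universe of size at most $\ell p$, and any two of them share at most $D$
elements. By Cauchy--Schwarz, $(Kq)^2\le\ell p\,(Kq+K^2D)$. Since
$\ell pD\le q^2/2$, this gives $K\le2\ell p/q\le4\ell/\gamma$.

Now let $\Gamma$ be a uniformly random curve, and let $R\subseteq\F_p$ be an
independent uniformly random set of size $e$. Call $(\Gamma,R)$
\emph{decodable} if $P\circ\Gamma$ is a candidate and no other candidate agrees
with it on $R$. The points $\Gamma(\xi)$ are uniform and $2e$-wise independent,
and the expected number of them in $G$ is $\mu\ge\gamma p\ge32e$. By
Fact~\ref{fact:br}, at least $\mu/2$ of them lie in $G$, except with probability
$8(16e/\mu)^e\le8\cdot2^{-e}$. In that case $P\circ\Gamma$, which has degree at
most $D$, is a candidate. The set of candidates does not depend on $R$, so
another candidate agrees with $P\circ\Gamma$ on $R$ with probability at most
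$(4\ell/\gamma)(D/p)^e\le2^{-e}$. Thus $(\Gamma,R)$ is decodable except with
probability $9\cdot2^{-e}$.

\medskip\noindent\textbf{Step 3: moving two curves around the cycle.}
The players choose disjoint uniformly random sets $R_1,R_2\subseteq\F_p$ of size
$e$, and an independent uniformly random curve $\Gamma_1$. Let $\Gamma_2$ be the
unique curve that equals $\Gamma_1$ on $R_1$ and equals $A\Gamma_1$ on $R_2$.
For fixed $R_1,R_2$, the map $\Gamma_1\mapsto\Gamma_2$ is a bijection. So each
of the curves $A^l\Gamma_1$ and $A^l\Gamma_2$ is uniform and independent of
$(R_1,R_2)$. By a union bound, except with probability $n^{-\omega(1)}$, the
curve $\Gamma_1$ is not identically zero, and all pairs $(A^l\Gamma_1,R_2)$ and
$(A^l\Gamma_2,R_1)$ with $0\le l<p^m$ are decodable.

The players evaluate $P$ directly at $0$, and on the curves $A^l\Gamma_1$ and
$A^l\Gamma_2$ for $-M\le l<0$. Then, for $l=0,1,\dots,p^m-1$, they do the
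following.
\begin{enumerate}
\item From the values of $P$ on the earlier shifts of $\Gamma_1$, they compute
the lists and the candidates for $A^l\Gamma_1$. On $R_2$ this curve coincides
with $A^{l-1}\Gamma_2$, where $P$ is known. This identifies
$P\circ A^l\Gamma_1$.
\item They compute the candidates for $A^l\Gamma_2$ in the same way. On $R_1$
this curve coincides with $A^l\Gamma_1$. This identifies $P\circ A^l\Gamma_2$.
\end{enumerate}
The shifts of a nonzero point of $\Gamma_1$ cover all nonzero vectors, so the
players have learned $P$. The attempt uses at most $2Mp+1$ evaluations of $P$
and $8p^{m+2}$ table evaluations.

\medskip\noindent\textbf{Step 4: repetition.}
The players do not know whether $(j,\sigma)$ is useful, so they make $8M^3$
independent attempts. They abandon an attempt if some step fails to identify a
unique candidate, or if the result is not a polynomial of total degree at most
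$d$. They accept a result if it agrees with $P$ at $M^2$ fresh random points.
Except with probability $n^{-\omega(1)}$, some attempt produces $P$, and by
Fact~\ref{fact:sz} no other polynomial is accepted.
\end{proof}

\subsection{Tests that are cheap away from their threshold}\label{sec:tests}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
Let $I$ be a list of $W=\lceil\delta^{-2}\ln n\rceil$ independent uniformly
random indices, and let
\[
\phi=\Bigl[\frac1W\sum_{l\in I}z_l>\theta\Bigr].
\]
By Hoeffding's inequality, $\phi$ satisfies (T1). It can be computed with $kW+1$
bits. Since $u\le1$ in (T2), this proves the case $i=0$.

Assume the lemma for some $i<r$, and write $\beta=\beta_i$. Put
\[
\eta=\delta^{1/(1+\beta)}\in[\delta,1],\qquad\text{so that}\qquad
\delta^{-2}\eta=\eta^{-1-2\beta}=\delta^{-2\beta_{i+1}} .
\]
Let $m\ge1$ be the least integer with $h^m\ge1/\eta$. Then $m\le m_0$ and
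$h^m\le h/\eta$. By induction there are a $(\theta-2\eta,\eta)$-test and a
$(\theta+2\eta,\eta)$-test, both of cost $B'=\Ot(h^{3i}\eta^{-2\beta})$. For
each of them, draw a table with independent entries, conditioned on being sound
and independently of $I$.

Let $P_p$ be the polynomials of Lemma~\ref{lem:enc} for the list $I$. Let
$Z_p^-$ and $Z_p^+$ be the sentinels of $P_p$ and the two tables, and let
$Z^\pm$ be the majority of $Z_p^\pm$ over $p\in\cQ$. The new test is
\[
\tau=\begin{cases}Z^- & \text{if } Z^-=Z^+,\\
\phi & \text{otherwise.}
\end{cases}
\]

\medskip\noindent\textbf{Proof of (T1).}
Suppose that $\lambda\ge\theta+\delta$; the other side is symmetric. For a fixed
input and a fixed list $I$, the strings $w(t,\rho)$ are determined, and they do
not depend on the tables. By \eqref{eq:sound}, conditioning on soundness at most
doubles the probability of any event. So each entry used by $Z_p^-$ equals $0$
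with probability $O(1/n)$. By Markov's inequality and a union bound over $\cQ$,
we have $Z^-=1$ except with probability $O(1/n)$. The same bound holds for
$\phi=1$. When $Z^-=\phi=1$, we have $\tau=1$ whatever $Z^+$ is.

\medskip\noindent\textbf{Proof of (T2).}
We give two protocols for $\tau$.

The first works on every input. Alice sends all her messages for $I$. Bob
computes $\phi$ and all the polynomials $P_p$, and sends them to Alice. The
players then evaluate all the sentinels, at $B'/\eta$ bits per table entry. The
cost is
\[
\Ot\bigl(W+p^{m+1}B'/\eta\bigr)
=\Ot\bigl(h^{3i+3}\delta^{-2\beta_{i+1}}/\eta\bigr).
\]
Since $\eta\ge\delta$, this gives the bound required on all inputs. It also
gives the bound required for every $u<3\eta$.

The second protocol is for $3\eta\le u\le1$. Suppose that
$|\lambda-\theta|\ge u$ and that the players know $b=[\lambda>\theta]$. Then
$\lambda$ lies on side $b$ of both thresholds $\theta\pm2\eta$, at distance at
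least $u/3\ge\eta$. So a table entry costs at most $3B'/u$ bits. The players
apply Lemma~\ref{lem:sent} to each $Z_p^\pm$. Whenever they learn $P_p$, they
compute the sentinel by evaluating its entries. Thus they know every $Z_p^\pm$,
and they know $P_p$ whenever $Z_p^-\ne b$ or $Z_p^+\ne b$.

If $Z^-=Z^+$, they know $\tau$. Otherwise one of $Z^-$ and $Z^+$ differs from
$b$, so they have learned $P_p$ for a majority of the primes. By
Lemma~\ref{lem:enc}(iii) they know $\phi$, and hence $\tau$. The cost is
\[
\Ot\bigl(p\,(1+W/h^m)+p^{m+2}B'/u\bigr)
=\Ot\bigl(h\,\delta^{-2}\eta+h^{3i+3}\eta^{-1-2\beta}/u\bigr)
=\Ot\bigl(h^{3i+3}\delta^{-2\beta_{i+1}}/u\bigr).
\]
This completes the induction. There are only $r=O(1)$ rounds, so the constants
in (T1) and in $\Ot(\cdot)$ depend only on $\eps$.
\end{proof}

\section{Completing Permutation-Invariant Functions}\label{sec:pi}

In this section we derive Theorem~\ref{thm:pi} from Theorem~\ref{thm:oneway}.

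\subsection{Slices and jumps}

On the \emph{slice} $|x|=a$, $|y|=b$, a permutation-invariant function $f$
depends only on $\Delta(x,y)$. Denote its value at distance $\Delta$ by
$f_{a,b}(\Delta)$, and set this value to $?$ if the distance does not occur on
the slice. Following \cite{GKS16}, a pair $(c,g)$ with $g>0$ is a \emph{jump} of
the slice if $f_{a,b}$ takes different Boolean values at $c-g$ and $c+g$, and is
undefined strictly between them. We use the following part of their main lower
bound.

\begin{theorem}[{\cite[Theorem 1.1]{GKS16}}]\label{thm:gks}
There is an absolute constant $C_0$ such that, for every permutation-invariant
$f$ and every jump $(c,g)$ of a slice $(a,b)$,
\[
\min\{a,\ b,\ c,\ n-a,\ n-b,\ n-c\}\le C_0\,\R(f)\,g .
\]
\end{theorem}

The \emph{gap problem} of a jump is the partial function on its slice that
equals $0$ when $\Delta(x,y)\le c-g$ and equals $1$ when $\Delta(x,y)\ge c+g$.
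The next lemma is a cruder form of the upper bound in \cite{GKS16}, stated for
one-way protocols.

\begin{lem}\label{lem:jump}
The gap problem of every jump of $f$ has a one-way protocol of cost
$O((1+\R(f))^2\log n)$, in one of the two directions.
\end{lem}

\begin{proof}
Put $K=C_0\R(f)$, and consider which term attains the minimum in
Theorem~\ref{thm:gks}.

\smallskip\noindent\textbf{Case 1.} [$c\le Kg$ or $n-c\le Kg$]:
Complementing $x$ replaces $c$ by $n-c$, so we may assume that $c\le Kg$. Since
$g\le c$, Fact~\ref{fact:kor} gives a protocol of cost $O(K^2)$.

\smallskip\noindent\textbf{Case 2.} [$\min\{a,b,n-a,n-b\}\le Kg$]:
After exchanging the players and complementing an input if necessary, we have
$a\le Kg$. Alice sends $O(K^2)$ random elements of the support of $x$. From
these, Bob estimates $|x\wedge y|$ with error less than $g/2$. This suffices
because $\Delta(x,y)=a+b-2|x\wedge y|$.
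\end{proof}

\subsection{Proof of Theorem~\ref{thm:pi}}

\begin{proof}
The measure $\psR$ does not change when the players are exchanged. So by
Lemma~\ref{lem:jump} and Theorem~\ref{thm:oneway}, the gap problem of every jump
has a completion of cost at most $C'(1+\R(f))^{C'}n^{1/\sqrt2+\eps/2}$, where
$C'$ depends only on $\eps$. Fix one such completion for each jump.

The players exchange $|x|$ and $|y|$. Let $F_1,\dots,F_J$ be the completions for
the jumps of their slice, in increasing order of $c$, and put $F_0=1$ and
$F_{J+1}=0$. A fixed binary search makes $O(\log n)$ queries and finds an index
$j$ with $F_j(x,y)=1$ and $F_{j+1}(x,y)=0$. Between the $j$-th and $(j+1)$-st
jumps, all defined values of $f_{a,b}$ are equal. The players output this common
value, or $0$ if $f$ is undefined on the whole slice.

Every $F_j$ is total, so the output is a total function of $(x,y)$. Amplifying
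each query costs a factor $O(\log\log n)$, which keeps the total within the
claimed bound. If $f(x,y)$ is defined, then $\Delta(x,y)$ is not strictly inside
any jump. So every $F_j$ reports the correct side of its jump, and the output is
$f(x,y)$.
\end{proof}

\begin{cor}\label{cor:approx}
For every fixed $\eps>0$ and every $\alpha\in(0,1/2]$, there is a function
$E:\bit^n\times\bit^n\to\{0,\dots,n\}$ with
\[
E(x,y)\le\Delta(x,y)\le(1+\alpha)E(x,y)\qquad\text{for all }x,y,
\]
that a randomized protocol computes with $(1/\alpha)^{O(1)}n^{1/\sqrt2+\eps}$
bits.
\end{cor}

\begin{proof}
For $0\le j\le n$, consider the partial function that equals $0$ when
$\Delta\le j$ and equals $1$ when $\Delta>(1+\alpha)j$. By Fact~\ref{fact:kor},
its one-way complexity is $O(\alpha^{-2})$. Let $F_j$ be a completion given by
Theorem~\ref{thm:oneway} with $\eps/2$ in place of $\eps$. Note that $F_n=0$,
and put $F_{-1}=1$. A fixed binary search finds $j$ with $F_{j-1}=1$ and
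$F_j=0$. Then $j\le\Delta\le(1+\alpha)j$, and we set $E=j$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that problems with cheap one-way protocols, and
permutation-invariant problems with cheap protocols of any kind, have
completions of polynomially sublinear cost. In particular, the pseudodeterministic
complexity of {\sc Gap-Hamming-Distance} is not linear. Several questions remain.

\begin{itemize}
\item {[{\bf The right exponent}]} The best exponent in
Theorem~\ref{thm:oneway} lies between $1/2$ and $1/\sqrt2$. Our tests are
protected one at a time, and the dominant cost is that of evaluating all of them
after a reconstruction. Can they be protected collectively?

\item {[{\bf General interactive protocols}]} Is
$\psR(f)\le(1+\R(f))^{O(1)}n^{1-\Omega(1)}$ for every partial function? The
obstacle is Lemma~\ref{lem:enc}, where further rounds of interaction would
multiply the degree of the polynomial.

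\item {[{\bf A characterization}]} Is there an efficiently computable measure of
the jumps of a permutation-invariant function that determines $\psR(f)$ up to
polynomial factors, as the measure of \cite{GKS16} does for $\R(f)$?
\end{itemize}

\end{document}
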